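\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\brho}{\boldsymbol{\varrho}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
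\newcommand{\Dd}{\mathcal{D}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Pred}{Pred}

\begin{document}

\title{Stability and persistent oscillations\\ in a population model with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Bertoin's model for atavism, each individual reproduces according to the type of its forebear $T$ generations back, where $T$ is random. Bertoin left open whether the Perron--Frobenius theorem extends to this model when $T$ is unbounded. Under a mild regularity condition on the law of $T$, satisfied by all eventually monotone laws, we prove that it holds for every irreducible and aperiodic mean reproduction matrix if and only if $T$ has a finite mean. A criterion for survival and the almost sure behavior of the population follow. We then show that the model has a phase transition. For every $\alpha\in(1,2]$, there is an example with two types, a positive mean matrix and $\P(T=j)\asymp j^{-\alpha}$, in which the mean composition of the population oscillates forever.
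\vskip 1mm
\noindent\textbf{Keywords}: Multitype branching process, long memory, Perron--Frobenius theorem, Harnack inequality, phase transition.
\vskip 1mm
\noindent\textbf{Mathematics Subject Classification}: 60J80; 37D35; 82B26
\end{abstract}

\section{Introduction}

A basic principle of population dynamics is that a growing population forgets its origin. The founder influences its size, but the proportions of the different types approach an equilibrium which depends only on the rules of reproduction. For multitype branching processes, this is a consequence of the Perron--Frobenius theorem. Atavism puts the principle to the test, because traits of arbitrarily remote ancestors can be expressed again, and those which are prolific then spread. We ask how much memory individuals can use before the population as a whole ceases to forget.

We work with the model introduced by Bertoin \cite{B}. Let $S$ be a finite set of types. For $s\in S$, let $\pi(s,\cdot)$ be an offspring distribution on $\N^S$, where $\N=\{0,1,\ldots\}$, and let $m(s,t)<\infty$ be the corresponding mean number of children of type $t$. The matrix $m$ is assumed to be irreducible and aperiodic. An individual has a memory $\s=(s_0,s_1,\ldots)$ in the compact space $\Ss=S^\N$, which lists its own type and those of its successive forebears. It draws an independent copy of a variable $T$ with law $\tau$ on $\N$, and reproduces according to $\pi(s_T,\cdot)$. A child of type $t$ receives the memory $t\s=(t,s_0,s_1,\ldots)$. We suppose throughout that $\tau(0)>0$ and that $\tau$ has unbounded support.

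Write $\Zz_n$ for the point process of the memories at generation $n$, and $\P_\s$ for the law of the population founded by one individual with memory $\s$. Then $\E_\s(\Zz_n(f))=\m^nf(\s)$, where
$$\m f(\s)=\sum_{j\geq0}\tau(j)\sum_{t\in S}m(s_j,t)f(t\s).$$
Assuming $\E(T)<\infty$, Bertoin proved that the spectral radius $\rr$ of $\m$ is at least the spectral radius $r$ of $m$, and that $\rr$ is an eigenvalue of the adjoint operator. The existence of a positive eigenfunction and the stability of the iterates were left open; see the end of Section 2 in \cite{B}.

Let us call $\tau$ \emph{regular} if there is $\delta\in(0,1)$ such that for all large $N$,
\begin{equation}\label{E:reg}
\P(T\notin J)\geq\delta\,\P(T\geq N)\qquad\text{for every $J\subset\N$ with $|J|\leq\delta N$.}
\end{equation}
This forbids $\tau$ to concentrate on sparse sets, and imposes no rate of decay. It holds whenever $\tau$ is eventually non-increasing. More generally, it holds when the support of $\tau$ has positive lower density and $\tau(i)\geq c\,\tau(j)$ for some $c>0$ and all large $i\leq j$ in the support. Our first result solves the problem for all regular laws, and shows that the first moment is the exact threshold.

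\begin{theorem}\label{T:1}
\begin{enumerate}
\item[(i)] Suppose that $\E(T)<\infty$, and that $\tau$ is regular or all entries of $m$ are positive. There are a continuous function $\hh:\Ss\to(0,\infty)$ and a probability measure $\brho$ on $\Ss$ with
$$\m\hh=\rr\hh,\qquad\brho\m=\rr\brho,\qquad\brho(\hh)=1.$$
This pair is unique, and for every continuous function $f$ on $\Ss$,
\begin{equation}\label{E:PF}
\lim_{n\to\infty}\ \sup_{\s\in\Ss}\left|\rr^{-n}\m^nf(\s)-\brho(f)\hh(\s)\right|=0.
\end{equation}
\item[(ii)] Suppose that $\E(T)=\infty$, and that there are types $s,s'$ with $m(s,t)>m(s',t)$ for all $t\in S$. Then $\m$ has no positive eigenfunction that is bounded away from $0$ and $\infty$.
\end{enumerate}
\end{theorem}

We do not know whether regularity can always be dropped in (i). We shall see in Remark \ref{R:gen} that it can when there are two types, and that for any $m$, the laws $\tau$ for which the conclusion might fail form a nowhere dense set.

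Theorem \ref{T:1} transfers from the mean to the population itself, in the manner of Kesten and Stigum \cite{KS}. In particular, the inequality $\rr\geq r$ becomes a statement about almost sure growth.

\begin{corollary}\label{C:KS}
Make the assumptions of Theorem \ref{T:1}(i), and exclude the case where every individual has exactly one child. For any $\s\in\Ss$, the population survives with positive $\P_\s$-probability if and only if $\rr>1$. If $\rr>1$ and the total number of children has a finite $L\log L$ moment under each $\pi(s,\cdot)$, then there is a random variable $W$ with mean $\hh(\s)$ such that for every continuous $f$,
$$\lim_{n\to\infty}\rr^{-n}\Zz_n(f)=W\brho(f)\qquad\text{$\P_\s$-a.s. and in $L^1$.}$$
Moreover $W>0$ a.s. on the event of survival.
\end{corollary}

Part (ii) of Theorem \ref{T:1} only says that the founder has an unbounded influence on the size of the population. One could still expect proportions to stabilize. Our second result shows that this fails too, already on the borderline of integrability.

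\begin{theorem}\label{T:2}
Let $\alpha\in(1,2]$ and $S=\{0,1\}$. There exist a matrix $m$ of rank one with positive entries, a law $\tau$ with $\tau(j)\asymp j^{-\alpha}$, a memory $\s$, and integers $P\geq3$ and $k\geq1$, such that for all $n\geq k$,
$$\frac{\E_\s\big(\Zz_n(\{\s':s'_k=1\})\big)}{\E_\s(\Zz_n(\Ss))}\quad
\begin{cases}\geq 9/10&\text{if $P$ divides $n-k$,}\\ \leq1/10&\text{otherwise.}\end{cases}$$
\end{theorem}

Thus for memories with $\tau(j)\asymp j^{-\alpha}$, the mean composition always converges when $\alpha>2$, and need not converge when $\alpha\leq2$. The oscillations are entirely due to the memory. Since $m$ has rank one, the mean composition without memory is at equilibrium after one generation. For the same reason, the successive types of the biased chain of \cite{B} are i.i.d., so the ergodicity of that chain does not suffice for stability.

Let us relate these results to earlier work. One can view $\m$ as a Ruelle transfer operator with weight $\sum_j\tau(j)m(s_j,t)$. If $m$ is positive and $\E(T)<\infty$, the logarithm of the weight has summable variations. That case of Theorem \ref{T:1}(i) thus follows from the theorem of Ruelle \cite{R} and Walters \cite{W}, and is included for completeness. As soon as $m$ has a zero entry, the weight takes both the value $0$ and arbitrarily small positive values. There is then no continuous potential, even on a subshift of finite type. Weights with zeros have been studied by quasi-compactness in the H\"older case \cite{H}, which here corresponds to exponential tails for $T$. The criterion of Champagnat, Strickler and Villemonais \cite{CSV} would also give stability, but its assumptions could not be checked in \cite{B}. The threshold $\alpha=2$ is familiar from the works of Dyson \cite{D} and Fr\"ohlich and Spencer \cite{FS} on long-range Ising chains, and we adapt the multiscale contour method of \cite{FS}. In our model there is no pair Hamiltonian and no symmetry between the types. The symmetry that breaks is translation in time.

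The main step for Theorem \ref{T:1} is a Harnack inequality. We regard a lineage as a forest, in which each individual is linked to the forebear whose type was activated at its birth, and we bound the gain obtained by exempting an individual from having such a link. The gain depends continuously on an auxiliary parameter, and a surgery on the forest shows that there is a value which it can never take. For Theorem \ref{T:2}, we use the short-term memory to make a periodic pattern very rigid. The long-term memory then aligns distant occurrences of that pattern.

The plan is as follows. Section 2 contains preliminaries and the proof of Theorem \ref{T:1}(ii). In Section 3, we derive Theorem \ref{T:1}(i) and Corollary \ref{C:KS} from the bound on the gain, which is proved in Section 4. Section 5 deduces Theorem \ref{T:2} from a contour estimate, which is proved in Section 6.

\section{Notation and preliminary remarks}

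Intervals are intervals of integers, and $c,C$ denote positive constants that may change from line to line. We set $a_j=\P(T\geq j)>0$.

Multiplying $m$ by a constant does not affect Theorem \ref{T:1}, so for its proof we assume that all entries of $m$ are at most $1$. Let $\mu$ be the smallest positive entry. When $m(s,t)>0$, we call $s$ a predecessor of $t$ and $t$ a successor of $s$. A sequence of types is \emph{admissible} if each term is a successor of the previous one. We fix $q\geq1$ such that $m^q$ has positive entries. Any two types are then joined by an admissible path with any prescribed number of steps not less than $q$.

For a sequence of types $x=(x_v)_{v\leq n}$ and $1\leq v\leq n$, set
$$w_v(x)=\sum_{j\geq0}\tau(j)\,m(x_{v-1-j},x_v).$$
Iterating the definition of $\m$ gives
\begin{equation}\label{E:path}
\m^nf(\s)=\sum_{x_1,\ldots,x_n\in S}f(x_n\cdots x_1\s)\prod_{v=1}^nw_v(x),\qquad\text{where $x_{-j}=s_j$ for $j\geq0$.}
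\end{equation}
By positivity of $\m$ and Gelfand's formula,
\begin{equation}\label{E:minmax}
\min\m^n\one\leq\rr^n\leq\max\m^n\one.
\end{equation}
In particular $\rr\geq\mu>0$.

\begin{proof}[Proof of Theorem \ref{T:1}(ii)]
Let $\s$ and $\s'$ be the constant memories equal to $s$ and $s'$. Replacing $\s'$ by $\s$ increases $w_v(x)$ by at least $c\,a_{v-1}$. Since $w_v\leq1$, we get
$$\m^n\one(\s)\geq\m^n\one(\s')\prod_{v=1}^n(1+c\,a_{v-1}),$$
and the product diverges. An eigenfunction bounded away from $0$ and $\infty$ would keep the ratio $\m^n\one(\s)/\m^n\one(\s')$ bounded.
\end{proof}

Because $T$ is unbounded, every finite word can be produced, whether it is admissible or not.

\begin{lemma}\label{L:acc}
For every $L\geq1$, there are $M\geq L$ and $c>0$ such that $\m^M\one_{\mathcal C}\geq c$ on $\Ss$, for every cylinder $\mathcal C$ obtained by prescribing the first $L$ coordinates.
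\end{lemma}

\begin{proof}
Pick $j_1,\ldots,j_L$ in the support of $\tau$, with $j_1\geq L$ and $j_{i+1}>j_i+q$. Set $M'=j_L+q$ and $u_i=M'+i-1-j_i$. These sites lie in $[q,M']$ and are at least $q$ apart. Given $\s$ and prescribed types $x_{M'+1},\ldots,x_{M'+L}$, there is an admissible path $s_0,x_1,\ldots,x_{M'}$ such that $x_{u_i}$ is a predecessor of $x_{M'+i}$ for each $i$. For $n=M=M'+L$, the corresponding product in \eqref{E:path} is at least $\mu^M\tau(0)^{M'}\prod_i\tau(j_i)$.
\end{proof}

\section{A Harnack inequality}

We shall compare all initial memories with a fictitious one which dominates them. Add a symbol $*$ with $m(*,t)=1$ for all $t\in S$, fix $n\geq1$, and extend each $x\in S^n$ by $x_u=*$ for $u\leq0$. For $\epsilon\in[0,1]$ and $V\subset[1,n]$, define
$$\Phi(V)=\sum_{x\in S^n}\ \prod_{v\in[1,n]\setminus V}(\epsilon+w_v(x))>0,$$
and introduce the maximal gain
$$A=A(n,\epsilon)=\max\left\{\frac{\Phi(V\cup\{v\})}{\Phi(V)}:\ V\subset[1,n],\ v\in[1,n]\right\}.$$
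Since $\epsilon+w_v\leq2$, we have for all $U,V\subset[1,n]$
\begin{equation}\label{E:mono}
2^{-|U|}\Phi(V)\leq\Phi(V\cup U)\leq A^{|U|}\Phi(V).
\end{equation}

Expanding the product expresses $\Phi(V)$ as a sum over \emph{configurations}. In a configuration, every site $v\in[1,n]$ has a type $x_v$. A site $v\notin V$ may be linked to a \emph{donor} $v-1-T_v$, for some $T_v\in\N$. It then has weight $\tau(T_v)m(x_{v-1-T_v},x_v)$, and otherwise it has weight $\epsilon$. Sites of $V$ have no donor and have weight $1$. The weight of a configuration is the product of these weights, and we only consider configurations for which it is positive. Dividing by $\Phi(V)$ gives a probability measure $\Q_V$, and we use the same symbol for its expectation. An event concerning $T_v$ is understood to require that $v$ has a donor. Then
\begin{equation}\label{E:link}
\Q_V(T_v=j)\leq\tau(j)\frac{\Phi(V\cup\{v\})}{\Phi(V)}\leq A\tau(j).
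\end{equation}

The following bound is the core of the argument. Its proof occupies the next section.

\begin{proposition}\label{P:gain}
Under the assumptions of Theorem \ref{T:1}(i), $\sup_nA(n,0)<\infty$.
\end{proposition}

\begin{lemma}\label{L:Harnack}
If $\E(T)<\infty$ and $A_*=\sup_nA(n,0)<\infty$, then
$$c\,\rr^n\leq\m^n\one(\s)\leq C\rr^n\qquad\text{for all $n\geq0$ and $\s\in\Ss$.}$$
\end{lemma}

\begin{proof}
Take $\epsilon=0$, choose $L$ with $A_*\sum_{j\geq L}a_j\leq1/2$, and let $n\geq L$. By \eqref{E:link}, with $\Q_\varnothing$-probability at least $1/2$, every site $v>L$ has its donor in $[1,n]$. Hence
$$\max\m^n\one\leq\Phi(\varnothing)\leq2\sum_{x\in S^n}\ \prod_{v=L+1}^n\ \sum_{j\leq v-2}\tau(j)m(x_{v-1-j},x_v).$$
The last sum does not involve the initial memory. Starting from any memory, we can produce the word $x_1,\ldots,x_L$ by Lemma \ref{L:acc}, and then continue with $x_{L+1},\ldots,x_n$. Summing over $x$ yields
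$$\min\m^{M+n-L}\one\geq\frac c2\max\m^n\one.$$
Together with \eqref{E:minmax}, this gives both bounds for large $n$. For the remaining values of $n$, use $\mu^n\leq\m^n\one\leq|S|^n$.
\end{proof}

We can now follow the classical route of \cite{R,W}, provided that we estimate differences of weights instead of their ratios.

\begin{proof}[Proof of Theorem \ref{T:1}(i)]
Write $\var_\ell f$ for the supremum of $|f(\s)-f(\s')|$ over memories that share their first $\ell$ coordinates. For two such memories, the values of $w_v(x)$ differ by at most $a_{\ell+v-1}$. Exchanging the factors in \eqref{E:path} one at a time, we get
$$\var_\ell(\m^nf)\leq\|\m^n\one\|\var_\ell f+|S|\sum_{v=1}^na_{\ell+v-1}\,\|\m^{v-1}\one\|\,\|\m^{n-v}f\|,$$
where $\|\cdot\|$ is the supremum norm. By Proposition \ref{P:gain} and Lemma \ref{L:Harnack},
$$\var_\ell(\rr^{-n}\m^nf)\leq C\var_\ell f+C\|f\|\sum_{j\geq\ell}a_j.$$
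For continuous $f$, the sequence $(\rr^{-n}\m^nf)$ is thus bounded and equicontinuous. Let $\hh$ be a uniform limit point of the Ces\`aro means of $(\rr^{-n}\m^n\one)$. It is continuous, satisfies $c\leq\hh\leq C$, and solves $\m\hh=\rr\hh$.

Consider the Markov operator $\Pi f=\m(f\hh)/(\rr\hh)$. For continuous $f$, the sequence $\min\Pi^nf$ increases to a limit $b(f)$. Any uniform limit point $g$ of $(\Pi^nf)$ satisfies $\min\Pi^Mg=b(f)$ for all $M\geq0$. If $g$ were not constant, then $g\geq b(f)+c\one_{\mathcal C}$ for some cylinder $\mathcal C$, and Lemma \ref{L:acc} would give $\min\Pi^Mg>b(f)$ for some $M$. So $\Pi^nf$ converges uniformly to $b(f)$, and $b$ is a positive linear functional.

It follows that $\rr^{-n}\m^nf\to b(f/\hh)\hh$ uniformly. After multiplying $\hh$ by a constant, this is \eqref{E:PF} for a probability measure $\brho$. Applying \eqref{E:PF} to $\hh$ and to $\m f$ gives $\brho(\hh)=1$ and $\brho\m=\rr\brho$. For another such pair $(\hh',\brho')$, it gives $\hh'=\brho(\hh')\hh$ and $\brho'=\brho'(\hh)\brho$, whence uniqueness.
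\end{proof}

The corollary follows by a standard truncation; compare \cite{AH}. In its proof, $m$ is no longer normalized.

\begin{proof}[Proof of Corollary \ref{C:KS}]
Suppose first that $\rr>1$ and that the $L\log L$ condition holds. Take a variable $\xi$ with $\E(\xi\log^+\xi)<\infty$ which stochastically dominates the number of children under every $\pi(s,\cdot)$. For bounded $g$, set
$$\Delta_n(g)=\rr^{-n}\big(\Zz_{n+1}(g)-\Zz_n(\m g)\big).$$
Given the first $n$ generations, this is a sum of independent centered terms, one for each individual. Write $\Delta_n=\Delta_n'+\Delta_n''$ by separating the broods of size at most $\rr^n$ from the larger ones, and centering each part. Since $\E_\s(\Zz_n(\one))\leq C\rr^n$,
$$\E_\s(|\Delta'_n|^2)\leq C\rr^{-n}\E(\xi^2;\xi\leq\rr^n),\qquad\E_\s(|\Delta_n''|)\leq C\,\E(\xi;\xi>\rr^n).$$
Both bounds are summable. Hence the series of martingale differences $\sum_n\Delta_n(g)$ converges a.s., and in $L^1$ uniformly in $\s$.

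Taking $g=\hh$, we see that the martingale $W_n=\rr^{-n}\Zz_n(\hh)$ converges in the same senses to some $W$ with mean $\hh(\s)$. Taking $g=\m^if$ for $i<k$, we see that for each fixed $k$,
$$\rr^{-n-k}\Zz_{n+k}(f)-\rr^{-n}\Zz_n(\rr^{-k}\m^kf)\longrightarrow0\qquad\text{a.s.}$$
Letting $k\to\infty$ and using \eqref{E:PF} gives the a.s. convergence. Domination by $CW_n$ gives the convergence in $L^1$. For fixed $n$, the laws of $W_n$ are uniformly integrable as $\s$ varies, by comparison with a Galton--Watson process with offspring $\xi$. The same then holds for $W$, so that $\inf_\s\P_\s(W>0)>0$. By the branching property and L\'evy's zero-one law, $W>0$ a.s. on survival.

If $\rr>1$ without the moment condition, suppress all broods above a large size. The new mean matrix is at least $\lambda m$, with $\lambda$ as close to $1$ as we wish. The preceding case applies to it, and survival has positive probability.

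Finally let $\rr\leq1$. Then $r\leq1$ by the inequality $r\leq\rr$ of \cite[Theorem 1.1]{B}, so the process without memory dies out a.s. \cite[Chapter V]{AN}. Since $\tau(0)>0$, the extinction probability with memory is bounded below uniformly in $\s$. The population size is a.s. bounded, as $\Zz_n(\hh)$ is a nonnegative supermartingale. L\'evy's zero-one law now gives extinction a.s.
\end{proof}

\section{A forbidden value}

The function $\epsilon\mapsto A(n,\epsilon)$ is continuous on $[0,1]$, and $A(n,1)=1$. To establish Proposition \ref{P:gain}, it is therefore enough to find one number larger than $1$ which differs from $A(n,\epsilon)$ for all $n$ and $\epsilon$. If $A>1$, then by definition there are $V$ and $v\in V$ with
\begin{equation}\label{E:ext}
\frac1A=\frac{\Phi(V\setminus\{v\})}{\Phi(V)}\geq\Q_V(w_v)=\sum_{j\geq0}\tau(j)\,\Q_V\big(m(x_{v-1-j},x_v)\big).
\end{equation}
So we want to show that many sites $u<v$ have a fair chance of carrying a predecessor of $x_v$.

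The difficulty is that changing the type of $u$ may force changes far down the forest of links. We first show that this can only happen when the part of the forest issued from $u$ is large. Fix $h\geq1$ and set $D=qh+1$. For $u\in[1,n]$, let $G_0=(u-q,u]\cap[1,n]$, and let $G_{d+1}$ be the set of sites outside $G_0$ whose donor is in $G_d$. These sets are disjoint, and lie to the right of $u$ for $d\geq1$. Put $G(u)=G_0\cup\cdots\cup G_D$, and call $u$ \emph{flexible} if $|G(u)|<2^h$.

\begin{lemma}\label{L:repair}
Set $c_h=(\tau(0)/2)^q(\mu/|S|)^{2^h}$. For $v\in V$ and $1\leq u<v$,
$$\Q_V(m(x_u,x_v)>0)\geq c_h\,\Q_V(u\text{ is flexible}).$$
\end{lemma}

\begin{proof}
Consider a configuration in which $u$ is flexible. For $S'\subset S$, write $\Pred(S')$ for the set of types with a successor in $S'$. Then $\Pred(S)=S$, and $\Pred^q(S')=S$ whenever $S'\neq\varnothing$. Set $S_i=\{x_i\}$ for $i\in G_D$. Successively for $d=D-1,\ldots,1$ and $i\in G_d$, set
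$$S_i=\bigcap_{i'\text{ with donor }i}\Pred(S_{i'}),$$
an empty intersection being $S$. By induction, $x_i\in S_i$.

Call $i$ constrained if $S_i\neq S$. A constrained site outside $G_D$ is the donor of at least one constrained site. Let $i\in G_d$ be constrained, with $d+q\leq D$, and consider the tree of constrained sites issued from $i$, down to $G_{d+q}$. If it had a single site $i'$ in $G_{d+q}$, it would be a path, and we would get $S_i=\Pred^q(S_{i'})=S$. So it has at least two sites there. A constrained site in $G_1$ would thus give $|G_D|\geq2^h$. We conclude that $S_i=S$ for all $i\in G_1$.

Now modify the configuration. Link each site of $G_0\setminus V$ to the site just before it. Give $G_0$ an admissible sequence of types which continues the type preceding $G_0$ and ends at a predecessor of $x_v$. Then, successively for $d=1,\ldots,D$, give each $i\in G_d$ a type in $S_i$ which is a successor of the new type of its donor. This is possible for $d=1$ because $S_i=S$, and afterwards by the definition of the sets $S_i$. The types in $G_D$ are unchanged, hence so are the weights of all sites outside $G(u)$. The site $v$ is outside $G(u)$ since it has no donor. Thus $m(x_u,x_v)>0$ in the new configuration.

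The new weights of the sites of $G(u)$ have product at least $\tau(0)^q\mu^{2^h}$. The set $G(u)$ can be read from the new configuration, since it depends only on the links of sites outside $G_0$. There are at most $|S|^{2^h}$ choices for the old types. Summing over the old link, or absence of link, of a site of $G_0$ contributes a factor at most $2$. So the preimages of a configuration have total weight at most $1/c_h$ times its own.
\end{proof}

The second ingredient improves on \eqref{E:link} when many long links start from the same interval.

\begin{lemma}\label{L:long}
There is a constant $C$, depending only on $m$ and $\tau(0)$, such that for $1\leq\ell\leq M$ and any interval $F\subset[1,n]$ with $|F|\leq M$,
$$\Q_V\big(T_i\geq\ell\text{ for at least $2\ell$ sites }i\in F\big)\leq C^M\exp(MAa_\ell)\,(Aa_\ell^2)^\ell.$$
\end{lemma}

\begin{proof}
Let $F'$ consist of the $\ell$ sites following $F$, or of all the remaining sites if there are fewer. A given set $U\subset F\setminus V$ of $2\ell$ sites satisfies $T_i\geq\ell$ for all $i\in U$ with probability at most $a_\ell^{2\ell}\Phi(V\cup U)/\Phi(V)$. By a union bound and \eqref{E:mono}, the probability in the statement is at most
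\begin{equation}\label{E:union}
8^Ma_\ell^{2\ell}\,\Phi(V\cup F\cup F')/\Phi(V).
\end{equation}

Let $\tilde w_i$ be obtained from $w_i$ by omitting the terms whose donor is in $F$. To the left of $F$ we have $w_i=\tilde w_i$. To the right of $F'$ we have $w_i\leq\tilde w_i+b_i$, where $b_i=\sum_{u\in F}\tau(i-1-u)$, and these $b_i$ sum to at most $Ma_\ell$. Expanding the product gives
$$\Phi(V\cup F\cup F')\leq\sum_Y\Big(\prod_{i\in Y}b_i\Big)\sum_{x\in S^n}\ \prod_{i\notin V\cup F\cup F'\cup Y}(\epsilon+\tilde w_i(x)),$$
where $Y$ ranges over the sets of sites outside $V$ and to the right of $F'$. The last product does not depend on the types in $F$. We may replace them by an admissible continuation of the type preceding $F$, which ensures $w_i\geq\mu\tau(0)$ on $F$. The sum over $x$ is hence at most
$$\Big(\frac{|S|}{\mu\tau(0)}\Big)^M\Phi(V\cup F'\cup Y)\leq\Big(\frac{|S|}{\mu\tau(0)}\Big)^MA^{\ell+|Y|}\Phi(V).$$
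Finally $\sum_Y\prod_{i\in Y}Ab_i\leq\exp(MAa_\ell)$, and we substitute in \eqref{E:union}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gain}]
If $m$ is positive, then $w_v\geq\mu$ and $A\leq1/\mu$. Assume from now on that \eqref{E:reg} holds. Set $K=\lceil2/\delta\rceil$. Recall that $D=qh+1$, put $C_1=(D+q+2)K$, and fix $h$ so large that
$$q(D+1)C_12^{-h}\leq\delta/4.$$
Then set
$$\eta=\frac{\delta}{4qD},\qquad R=\frac8{\delta\mu c_h}.$$
We will show that for a suitable large $N$, the value $R/a_N$ is forbidden.

Suppose that $A=R/a_N$ for some $n$ and $\epsilon$, and take $V$ and $v$ as in \eqref{E:ext}. The interval $I=[v-KN-q,v+DKN]\cap[1,n]$ has at most $C_1N$ sites. Call the link of a site $i$ long if $T_i\geq KN$, and let $X$ be the number of long links with donor in $I$. We claim that there are arbitrarily large $N$, not depending on $n,\epsilon,V,v$, for which
\begin{equation}\label{E:scale}
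a_{KN}\leq\delta a_N/2\qquad\text{and}\qquad\Q_V(X)\leq\eta N.
\end{equation}

By \eqref{E:link}, $\Q_V(X)\leq C_1NR\,a_{KN}/a_N$. This settles the claim if $\liminf a_{2j}/a_j=0$. Otherwise $a_j\leq Ca_{2j}$ for all $j$. Since $\E(T)<\infty$, we have $ja_j\to0$, so there are arbitrarily large $N$ such that
$$ja_j\leq Na_N\qquad\text{for all }j\geq N.$$
These satisfy the first inequality in \eqref{E:scale}. Fix an integer $K'\geq K$ with $C_1R/K'\leq\eta/3$. By \eqref{E:link}, links with $T_i\geq K'N$ contribute at most $\eta N/3$ to $\Q_V(X)$. The other links counted by $X$ start from an interval of at most $M=(C_1+K')N$ sites. Apply Lemma \ref{L:long} with $\ell=\lfloor\eta N/6\rfloor$. As $N\to\infty$, the ratio $M/\ell$ stays bounded, and so does $Aa_\ell=Ra_\ell/a_N$ by the doubling property. The bound in the lemma is then at most $(Ca_\ell)^\ell$, which tends to $0$. So these links contribute at most $2\ell+o(N)$, and \eqref{E:scale} follows.

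Fix such an $N$, large enough for \eqref{E:reg}. We count the sites $u\in[v-KN,v)\cap[1,n]$ which are not flexible. Suppose first that some site of $G(u)\setminus G_0$ has a long link, and choose such a site $i\in G_d$ with $d$ minimal. Its donor lies in $I$, so its link is counted by $X$. A given site belongs to $G_d$ for at most $q$ values of $u$, for each $d$. There are thus at most $qDX$ sites $u$ of this kind. For the other sites $u$, we have $G(u)\subset I$, and the same observation shows that the sizes $|G(u)|$ sum to at most $q(D+1)C_1N$. By the choice of $h$, at most $\delta N/4$ of them are not flexible.

By \eqref{E:scale}, the mean number of sites $u$ which are not flexible is at most $\delta N/2$. Let $J$ be the set of $j<KN$ for which $v-1-j$ is positive and is flexible with probability less than $1/2$. Then $|J|\leq\delta N$. For every other $j<KN$,
$$\Q_V\big(m(x_{v-1-j},x_v)\big)\geq\mu c_h/2,$$
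either by Lemma \ref{L:repair} or because $x_{v-1-j}=*$. Combining \eqref{E:ext}, \eqref{E:reg} and \eqref{E:scale}, we arrive at
$$\frac1A\geq\frac{\mu c_h}2\,(\delta a_N-a_{KN})\geq\frac{\delta\mu c_h}4\,a_N=\frac2A,$$
which is absurd. By continuity in $\epsilon$, we conclude that $A(n,0)<R/a_N$ for all $n$.
\end{proof}

\begin{remark}\label{R:gen}
Regularity served only to bound $A$. Here are two further cases where $A$ is bounded, so that the conclusion of Theorem \ref{T:1}(i) holds as soon as $\E(T)<\infty$.

(a) Let $S=\{s,t\}$. If $m$ is not positive, it has a single zero entry, say $m(s,s)$. Take $\epsilon=0$ and set $x_v=t$ in the sum $\Phi(V\cup\{v\})$. For $i>v$, this does not decrease $w_i$ if $x_i=s$, and divides it by at most $1+\tau(i-1-v)/\mu$ if $x_i=t$. It also makes $w_v\geq\mu$. Hence $A(n,0)\leq2\exp(1/\mu)/\mu$.

(b) Let $m$ be arbitrary. Given $N$, fix $h$ with $2^h>q+DN$. A site $u$ is flexible unless some link with $T_i\geq N$ has its donor in $(u-q,u+DN]$. Keeping only $j=0$ in \eqref{E:ext}, we get for $A>1$
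$$1/A\geq\tau(0)\mu c_h\big(1-(q+DN)Aa_N\big).$$
So the value $A_0=4/(\tau(0)\mu c_h)$ is forbidden whenever $(q+DN)A_0a_N<1/2$. Among the laws with $\tau(0)>0$, those which satisfy this for some $N$ form an open set for the total variation distance. This set contains all laws with finite support. It is therefore also open and dense among the laws with unbounded support and finite mean.
\end{remark}

\section{A periodic phase}

We turn to Theorem \ref{T:2}. Of the preceding sections we only need \eqref{E:path}, and the other notation is released. In the example, type $1$ is rarely born, but is much more fertile than type $0$. A successful lineage contains as few $1$'s as possible while always keeping one within reach of the short-term memory. This is a tiling problem, and we choose a tile for which imperfections are expensive.

Fix $\alpha\in(1,2]$, set $K=960/(\alpha-1)$, and choose an integer $d$ with $(5/4)^d\geq K$. Let
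$$P=3^d,\qquad\Delta=3P,\qquad\Dd=\Big\{\sum_{i=0}^{d-1}b_i3^i:\ b_i\in\{0,1,5\}\Big\}.$$
The set $\Dd\subset[0,\Delta)$ is a complete system of residues modulo $P$. With $g(z)=1-z^2+z^3$, we have $1+z+z^5=(1+z+z^2)g(z)$, and therefore
\begin{equation}\label{E:tile}
\sum_{j\in\Dd}z^j=(1+z+\cdots+z^{P-1})\,G(z),\qquad\text{where }G(z)=\prod_{i=0}^{d-1}g(z^{3^i}).
\end{equation}

Define $\kappa$ by $1/(32\kappa P^2)=2P+169$. The last parameter is $\epsilon>0$, which is taken small enough for all the estimates below. The constants $c,C$ may depend on $\alpha,P,\kappa$, but not on $\epsilon$ or $n$. Set
$$\ell_0=\epsilon^{-4/(\alpha-1)},\qquad\ell_{i+1}=\ell_i^{3/2},\qquad\bar J(j)=(j+\ell_0)^{-\alpha},$$
so that $\sum_{j\geq0}\bar J(j)\leq C\epsilon^4\leq\epsilon$. Let $J(j)=\bar J(j)$ if $P$ divides $j$, and $J(j)=\kappa\bar J(j)$ otherwise. Our example is
$$m(s,t)=(\epsilon+s)\,\epsilon^{Pt/2}\quad(s,t\in\{0,1\}),\qquad\tau=p+J.$$
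Here $p(0)=\kappa$, $p$ vanishes outside $\Dd$, and $p$ takes on $\Dd\setminus\{0\}$ the constant value which makes $\tau$ a probability. That value is at least $1/(2P)$. The initial memory has $s_j=1$ exactly when $P$ divides $j$.

Fix $n\geq2\Delta$, and consider the sequences $x=(x_v)_{v\leq n}$ in $\{0,1\}$ with $x_{-j}=s_j$ for $j\geq0$. Write
$$\phi_v=\epsilon+\sum_{j\in\Dd}p(j)x_{v-1-j},\qquad\psi_v=\sum_{u<v}J(v-1-u)x_u,\qquad e_v=\sum_{j\in\Dd}x_{v-1-j}-1.$$
Note that $\psi_v\leq\epsilon\leq\phi_v$, and that $e_v=0$ for $v\leq0$. By \eqref{E:path}, the ratio in Theorem \ref{T:2} equals $\Q(x_{n-k}=1)$, where $\Q$ is the probability measure
\begin{equation}\label{E:Q}
\Q(x)\ \propto\ \prod_{v=1}^n\epsilon^{Px_v/2}(\phi_v+\psi_v).
\end{equation}

The \emph{pattern with phase} $\sigma\in\Z/P\Z$ is the indicator function of $\sigma+P\Z$. A site $v$ is \emph{ordered with phase} $\sigma$ if $v\leq n-\Delta$ and $x$ coincides with this pattern on $[v-\Delta,v+\Delta]$. Adjacent ordered sites have the same phase. Let $\Omega$ be the finite set of sites $v\leq n$ which are not ordered. Its maximal intervals are called \emph{defects}, and the one which contains $n$ is called final. The \emph{charge} of any other defect is the phase on its right minus the phase on its left.

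A site $v\leq n-\Delta$ is in $\Omega$ exactly when $[v-\Delta,v+\Delta]$ contains $P$ consecutive sites on which the sum of $x$ is not $1$. Such a window must reach the positive integers. It follows that every defect has at least $P$ sites, and that its right end is larger than $P$.

\begin{lemma}\label{L:rigid}
Every defect $F$ other than the final one satisfies
$$\sum_{v\in F}|e_v|\geq\max(K,c|F|).$$
The final defect satisfies the same bound up to an additive constant $C$.
\end{lemma}

\begin{proof}
The polynomial $g$ has negative discriminant and a root in $(-4/5,0)$. Its other two roots are conjugate, with squared modulus larger than $5/4$. Recall that the Mahler measure $\mathrm M(f)$ of a nonzero Laurent polynomial is the geometric mean of $|f|$ on the unit circle. It is multiplicative, and is at most the sum of the absolute values of the coefficients. By Jensen's formula, $\mathrm M(f)\geq1$ when the coefficients are integers, and $\mathrm M(G)=\mathrm M(g)^d\geq K$. Moreover $G$ has no zero on the unit circle, so $1/G$ has summable Fourier coefficients.

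Suppose that $F$ is not final. Define $\tilde x$ on $\Z$ by keeping $x$ on $F$, and using on each side of $F$ the pattern of the adjacent ordered site. The corresponding sequence $\tilde e$ equals $e$ on $F$ and vanishes elsewhere. The integer sequence $y_v=\sum_{0\leq j<P}\tilde x_{v-1-j}-1$ has finite support and satisfies $|F|\leq(2\Delta+1)\|y\|_1$. By \eqref{E:tile} and $G(1)=1$, the generating functions satisfy $\tilde e(z)=G(z)y(z)$. Hence $\|\tilde e\|_1\geq\mathrm M(G)\mathrm M(y)\geq K$ and $\|y\|_1\leq C\|\tilde e\|_1$.

For the final defect, use any pattern to the right of $n$. Then $|F|-\Delta\leq(2\Delta+1)\|y\|_1$, and the sites beyond $n$ contribute at most $P\Delta$ to $\|\tilde e\|_1$.
\end{proof}

We group defects into contours in the spirit of \cite{FS}, using doubly exponential scales as for the islands of errors in \cite{DRS}. Start with $\Omega_0=\Omega$. A \emph{contour of stage} $i$ is a nonempty set $\gamma\subset\Omega_i\setminus\{n\}$ such that:
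\begin{itemize}
\item its diameter is at most $\ell_i$;
\item its distance to $\Omega_i\setminus\gamma$ exceeds $\ell_{i+1}/5$, so that it is a union of defects;
\item its total charge is zero.
\end{itemize}
Two distinct contours of stage $i$ are disjoint. Removing them all from $\Omega_i$ gives $\Omega_{i+1}$. The sites which are never removed form the \emph{final contour}, which contains $n$ and has stage $\infty$. By construction,
\begin{equation}\label{E:sep}
\text{a contour of stage $i$ is at distance more than $\ell_{i+1}/5$ from any other of stage $\geq i$.}
\end{equation}
The \emph{hull} of a contour is the smallest interval which contains it.

For a finite set $\gamma$, let $\nu$ be its number of maximal intervals. Cut $\gamma$ from left to right into \emph{pieces of level} $i$, each as large as possible with diameter at most $\ell_i$. Their number $N_i$ is the least number of sets of diameter at most $\ell_i$ that cover $\gamma$. Let $h$ be the first level with $N_h=1$. The following estimate will be proved in the next section.

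\begin{proposition}\label{P:contour}
For small enough $\epsilon$, there is $B<\infty$, not depending on $n$, such that for every $\gamma$,
$$\Q(\gamma\text{ is a contour})\leq B_\gamma\,\ell_0^{-4\nu}\prod_{i=0}^h\ell_i^{-4N_i},$$
where $B_\gamma=B$ if $n\in\gamma$, and $B_\gamma=1$ otherwise.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:2}]
We first check that the sum over all possible contours with given $h$ and $\min\gamma$ satisfies
\begin{equation}\label{E:count}
\sum_\gamma\ell_0^{-4\nu}\prod_{i=0}^h\ell_i^{-2N_i}\leq1.
\end{equation}
Let $L_i$ be the set of the left ends of the pieces of level $i$. Given $L_0$, the contour is determined by the $2\nu$ endpoints of its defects, which lie among at most $2N_0\ell_0$ sites. Summing $\ell_0^{-4\nu}$ over them gives at most $(1+\ell_0^{-2})^{2N_0\ell_0}\leq2^{N_0}$. Given $L_{i+1}$, the set $L_i$ lies among at most $2N_{i+1}\ell_{i+1}$ sites. Summing $(2\ell_i^{-2})^{N_i}$ over $L_i$ gives at most
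$$(1+2\ell_i^{-2})^{2N_{i+1}\ell_{i+1}}\leq2^{N_{i+1}}.$$
At the last level we are left with $2\ell_h^{-2}\leq1$, which proves \eqref{E:count}.

For given $h$ and $\min\gamma$, the bounds in Proposition \ref{P:contour} thus sum to at most $\ell_h^{-2}$ for contours which are not final, and to at most $B\ell_h^{-2}$ for final ones. Let $v=n-k$. If the hull of $\gamma$ contains $v$, then there are at most $2\ell_h$ choices for $\min\gamma$. If moreover $\gamma$ is final, then $\ell_h\geq k$. Therefore
$$\Q(v\text{ lies in the hull of a contour})\leq\sum_{h\geq0}\frac2{\ell_h}+B\sum_{h:\,\ell_h\geq k}\frac2{\ell_h}\leq\frac4{\ell_0}+\frac{4B}k.$$
We make this less than $1/10$ by choosing first $\epsilon$ small, and then $k\geq2\Delta$ large. When $v$ lies in no hull, it is ordered, and the defects to its left make up entire contours of charge zero. Its phase is then $0$, so $x_v=1$ exactly when $P$ divides $v$.
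\end{proof}

\section{A contour estimate}

It remains to establish Proposition \ref{P:contour}. Fix a sequence $x$ and one of its contours $\gamma$, and let $\sigma$ be the phase of the site $\min\gamma-1$. For $v\leq n$ outside $\gamma$, let $\lambda(v)\in[0,P)$ represent the total charge of the defects of $\gamma$ to the left of $v$. A pair $u<v\leq n$ of sites outside $\gamma$ is \emph{misaligned} if $\lambda(u)\neq\lambda(v)$; this forces $v\geq1$. Its \emph{mass} is $\bar J(v-1-u)$, and we denote by $H$ the total mass of the misaligned pairs. We first show that $H$ controls the complexity of $\gamma$, and then that erasing $\gamma$ gains a factor exponential in $H$.

\begin{lemma}\label{L:entropy}
We have
$$\sum_{i=0}^hN_i\log\ell_i\leq14(\nu+|\gamma|/\ell_0)\log\ell_0+42H.$$
\end{lemma}

\begin{proof}
Since $N_0\leq\nu+|\gamma|/\ell_0$, we may assume $h\geq1$. For $i<h$, call a piece of level $i$ isolated if its distance to the rest of $\gamma$ exceeds $\ell_{i+1}/5$. Let $I_i$ be the number of isolated pieces which do not contain $n$. By \eqref{E:sep}, such a piece is at distance more than $\ell_{i+1}/5$ from the rest of $\Omega_i$, and in particular from $n$. It was not removed at stage $i$, so its charge is not zero.

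Take $u$ at distance $y$ to the left of this piece and $v$ at distance $y'$ to its right, with $\ell_i<y,y'\leq\ell_{i+1}/5$. These pairs are misaligned. As $\alpha\leq2$, their total mass is at least
$$\sum_{y,y'}(y+y'+2\ell_i)^{-2}\geq\tfrac12\log\ell_i-C\geq\tfrac14\log\ell_i.$$
Such a pair determines the level, since $\ell_i<v-u<\ell_{i+1}$. It also determines the piece, which is $\gamma\cap[u,v]$. Hence $\sum_{i<h}I_i\log\ell_i\leq4H$.

The pieces which are not isolated can be gathered in groups of two or three, each with diameter at most $3\ell_i+2\ell_{i+1}/5\leq\ell_{i+1}$. There are at most $I_i+1$ isolated pieces, so
$$N_{i+1}-1\leq\tfrac12(N_i-1+I_i).$$
Put $\Sigma=\sum_{i<h}(N_i-1)\log\ell_i$. As $\log\ell_{i+1}=\frac32\log\ell_i$, we get $\Sigma\leq N_0\log\ell_0+\frac34(\Sigma+4H)$, that is, $\Sigma\leq4N_0\log\ell_0+12H$. Finally $N_i\geq2$ for $i<h$, so the sum in the statement is at most $2\Sigma+\log\ell_h\leq\frac72\Sigma$.
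\end{proof}

Next we check that the other contours interfere little. Let $t\leq\infty$ be the stage of $\gamma$, and agree that $\ell_\infty=\infty$. A site outside $\gamma$ is \emph{clean} if it is within distance $\ell_{t+1}/5$ of $\gamma$ and lies in the hull of no contour of stage less than $t$. A pair is clean if both its sites are.

\begin{lemma}\label{L:clean}
A clean site $v$ is ordered with phase $\sigma+\lambda(v)$. The misaligned pairs which are not clean have total mass at most $C\epsilon^2H$.
\end{lemma}

\begin{proof}
The sites within distance $\ell_{t+1}/5$ of $\gamma$ form an interval. By \eqref{E:sep}, it meets no other contour of stage at least $t$. Also by \eqref{E:sep}, the hulls of stage $i<t$ are at distance more than $\ell_{i+1}/5$ from $\gamma$ and from each other. Thus $\min\gamma-1$ is clean, and the defects between two clean sites either belong to $\gamma$ or make up entire contours of charge zero. This proves the first assertion.

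An interval of $y$ sites adjacent to $\gamma$ meets at most $5y/\ell_{i+1}$ hulls of stage $i<t$. The proportion of its sites covered by all these hulls is therefore at most
$$\sum_{i\geq0}10\,\ell_i^{-1/2}\leq C\epsilon^2.$$
Fix one site of a misaligned pair, and let the other range over a component of the complement of $\gamma$. The mass decreases as the second site moves away from the nearest end of that component, and this end is adjacent to $\gamma$. By summation by parts, the sites covered by hulls carry a proportion at most $C\epsilon^2$ of the mass. Summing over the fixed site and the component gives at most $C\epsilon^2H$.

When $t<\infty$, we must also consider the pairs with a site at distance more than $\ell_{t+1}/5$ from $\gamma$. That site has $\lambda=0$, so the other site $v$ has $\lambda(v)\neq0$ and lies in the hull of $\gamma$. For each such $v$, these pairs have mass at most $C\ell_{t+1}^{1-\alpha}$. The misaligned pairs $(u,v)$ with $u<\min\gamma$ have mass at least $c\,\ell_t^{1-\alpha}$. The ratio is at most $C\ell_0^{-(\alpha-1)/2}=C\epsilon^2$.
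\end{proof}

\begin{proof}[Proof of Proposition \ref{P:contour}]
We erase $\gamma$ by translating the components of its complement. Set $\theta(v)=v-\lambda(v)$ for $v\notin\gamma$. As defects have at least $P$ sites and end beyond $P$, the map $\theta$ is strictly increasing, fixes the sites $v\leq0$ of its domain, and sends positive sites to positive sites. Its range misses exactly $|\gamma|$ sites of $(-\infty,n]$. Define $x'_{\theta(v)}=x_v$, and fill the missing sites with the pattern of phase $\sigma$. If $\gamma$ contains a site $v\leq0$, then $\sigma=0$, so $x'$ has the prescribed initial memory. Primes will denote quantities computed from $x'$.

The sites outside $\gamma$ within distance $3\Delta$ of it are clean. By Lemma \ref{L:clean}, $x'$ thus agrees with the pattern of phase $\sigma$ within distance $2\Delta$ of $\gamma$. It follows that for every $v\notin\gamma$, the word $x$ on $[v-\Delta,v]$ is the same as the word $x'$ on $[\theta(v)-\Delta,\theta(v)]$. Hence
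$$e'_{\theta(v)}=e_v\qquad\text{and}\qquad\phi'_{\theta(v)}=\phi_v,$$
whereas $e'=0$ and $\phi'\geq\kappa$ at the missing sites.

We first compare the short-range parts of \eqref{E:Q}. Since $|\Dd|=P$, the difference
$$P\sum_{v=1}^n(x_v-x'_v)-\sum_{v=1}^n(e_v-e'_v)$$
is at most $P\Delta$ in absolute value. It vanishes if $x=x'$ on $(n-\Delta,n]$, which is the case when $\gamma$ is not final. Moreover $\epsilon^{e_v/2}\phi_v\leq2\epsilon^{|e_v|/2}$, because $\phi_v=\epsilon$ when $e_v=-1$. By Lemma \ref{L:rigid}, for a suitable $B$ depending on $\epsilon$,
\begin{equation}\label{E:short}
\prod_{v=1}^n\frac{\epsilon^{Px_v/2}\phi_v}{\epsilon^{Px'_v/2}\phi'_v}\leq B_\gamma\,(2/\kappa)^{|\gamma|}\,\epsilon^{(K\nu+c|\gamma|)/4}.
\end{equation}

The remaining factor in \eqref{E:Q} is $\exp(\Lambda)$, where $\Lambda=\sum_{v=1}^n\log(1+\psi_v/\phi_v)$. Discarding from the sums $\psi_v$ all the terms with $u\in\gamma$ or $v\in\gamma$ lowers $\Lambda$ by at most $2|\gamma|$. Discarding the terms which involve a missing site can only lower $\Lambda'$. A pair with $\lambda(u)=\lambda(v)$ contributes equally to $\psi_v$ and to $\psi'_{\theta(v)}$. The derivative of $\log(1+y)$ lies between $1/2$ and $1$ for $0\leq y\leq1$, so
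\begin{equation}\label{E:longrange}
\Lambda'-\Lambda\geq-2|\gamma|+\sum_{(u,v)\text{ misaligned}}\frac{x_u}{\phi_v}\Big(\tfrac12J(\theta(v)-1-\theta(u))-J(v-1-u)\Big).
\end{equation}

Consider the negative terms of this sum. By Lemma \ref{L:clean} and $\phi_v\geq\epsilon$, the pairs which are not clean contribute at most $C\epsilon H\leq H$. For a clean pair with $x_u=1$, we have $u\equiv\sigma+\lambda(u)$ modulo $P$. If $v-1\equiv\sigma+\lambda(v)$, then $P$ does not divide $v-1-u$, so that $J=\kappa\bar J$ there, while $\phi_v\geq\kappa$. Otherwise $\phi_v\geq1/(2P)$. The negative terms thus add up to at most $(2P+1)H$ in absolute value.

For the positive terms, call a misaligned pair good if $u\equiv\sigma+\lambda(u)$ and $v-1\equiv\sigma+\lambda(v)$. For a good clean pair, $x_u=1$, $\phi_v=\epsilon+\kappa\leq2\kappa$, and $P$ divides $\theta(v)-1-\theta(u)$. The function $\bar J$ varies by a factor at most $2$ over distances up to $2P$. Such a pair therefore contributes at least $1/(8\kappa)$ times its mass.

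To estimate the mass of the good pairs, cut the components of the complement of $\gamma$ into blocks of $P$ consecutive sites. This leaves out at most $P\nu\leq|\gamma|$ sites, and the pairs involving them have mass at most $2\epsilon|\gamma|$. Two blocks with different values of $\lambda$ give exactly one good pair, which carries a proportion at least $1/(2P^2)$ of their mass. By Lemma \ref{L:clean} again, the positive terms add up to at least
$$\frac1{8\kappa}\Big(\frac{H-2\epsilon|\gamma|}{2P^2}-C\epsilon^2H\Big)\geq\frac H{32\kappa P^2}-|\gamma|.$$
Our choice of $\kappa$ turns \eqref{E:longrange} into $\Lambda'-\Lambda\geq168H-3|\gamma|$.

We combine this with \eqref{E:short} and Lemma \ref{L:entropy}. Since $\epsilon^{K/4}=\ell_0^{-60}$ and $\ell_0^{1/\ell_0}$ is bounded, we obtain
$$\Q(x)\leq B_\gamma\,(C\epsilon^{c/4})^{|\gamma|}\,\ell_0^{-4\nu}\Big(\prod_{i=0}^h\ell_i^{-4N_i}\Big)\Q(x').$$
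For a given $\gamma$, the sequence $x$ is determined by $x'$, the values of $x$ on $\gamma$, and the charges of the defects of $\gamma$. The map $x\mapsto x'$ is thus at most $2^{|\gamma|}P^\nu\leq4^{|\gamma|}$ to one. Taking $\epsilon$ so small that $4C\epsilon^{c/4}\leq1$ and summing over $x$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Asmussen and H. Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 36:195--212, 1976.

\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{B} J. Bertoin. On a population model with memory. arXiv preprint, January 2025.

\bibitem{CSV} N. Champagnat, E. Strickler and D. Villemonais. Uniform Wasserstein convergence of penalized Markov processes. arXiv:2306.16051.

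\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.}, 78:731--764, 2012.

\bibitem{D} F. J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.}, 12:91--107, 1969.

\bibitem{FS} J. Fr\"ohlich and T. Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Comm. Math. Phys.}, 84:87--101, 1982.

\bibitem{H} L. Herv\'e. \'Etude d'op\'erateurs quasi-compacts positifs. Applications aux op\'erateurs de transfert. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 30:437--466, 1994.

\bibitem{KS} H. Kesten and B. P. Stigum. A limit theorem for multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.}, 37:1211--1223, 1966.

\bibitem{R} D. Ruelle. Statistical mechanics of a one-dimensional lattice gas. \emph{Comm. Math. Phys.}, 9:267--278, 1968.

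\bibitem{W} P. Walters. Ruelle's operator theorem and $g$-measures. \emph{Trans. Amer. Math. Soc.}, 214:375--387, 1975.

\end{thebibliography}

\end{document}
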